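\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbf{G}}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hom}{Hom}
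\numberwithin{equation}{section}

\begin{document}

\title{Commutator Blueprints of Unbounded Nilpotency Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: RGD-systems, Commutator blueprints, Nilpotency class}
\thanks{Mathematics Subject Classification 2020: 20E42, 20F18, 20F55, 20G44}

\begin{abstract}
Bischof has found RGD-systems of universal type over $\FF_2$ in which the nilpotency class of the groups $U_w$ is unbounded. We construct such systems over every field for every irreducible crystallographic type of rank at least $3$ that is not $2$-spherical. Over $\FF_2$ and $\FF_3$ we also construct them for an explicit class of $2$-spherical types. We prove that our list of types is complete for every field other than $\FF_2$, and for all fields in rank $3$.
\end{abstract}

\maketitle

\section{Introduction}

A Kac-Moody group over a field $K$ is generated by a torus and by copies $U_\alpha$ of the additive group of $K$, one for each real root $\alpha$ (cf.\ \cite{Ti87}). Tits axiomatized this configuration in \cite{Ti92}. The resulting notion is that of an \emph{RGD-system} $\mathcal D=(G,(U_\alpha)_{\alpha\in\Phi})$ of type $(W,S)$, where $(W,S)$ is a Coxeter system and $\Phi$ is its set of roots. For $w\in W$ let $U_w$ be the group generated by the $U_\alpha$ with $1\in\alpha$ and $w\notin\alpha$. Following Bischof \cite{Bi24a}, we write $\ndeg(\mathcal D)$ for the supremum of the nilpotency classes of the groups $U_w$.

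Caprace proved that $\ndeg$ is finite for Kac-Moody groups \cite[Theorem 1.2]{Ca07}. Gr\"uninger, Horn and M\"uhlherr proved that it is at most $2$ in type $\tilde A_1$ if all root groups have the same prime order \cite{GHM16}. In contrast, Bischof showed that every $n$ with $2\le n\le\infty$ occurs over $\FF_2$ if $(W,S)$ has rank at least $3$ and is \emph{universal}, i.e.\ if the order $m_{st}$ of $st$ is infinite for all $s\ne t$ in $S$ (cf.\ \cite[Theorems B and C]{Bi24a} and \cite{Bi24b}). He also constructed exotic RGD-systems of the $2$-spherical type $(4,4,4)$ over $\FF_2$ (cf.\ \cite{Bi24a,Bi25,Bi26}), but these satisfy $\ndeg=2$. We are not aware of an example with $\ndeg=\infty$ of any other irreducible type or over any other field. In this paper we ask for which types and fields such examples exist.

We say that $\mathcal D$ is \emph{over $K$} if there are a generalized Cartan matrix $A$ with Weyl group $(W,S)$ and homomorphisms $\phi_s\colon \mathrm{SL}_2(K)\to G$, $s\in S$, with two properties. First, $\phi_s$ maps the upper and the lower unitriangular group isomorphically onto $U_{\alpha_s}$ and $U_{-\alpha_s}$. Second, if $m_{st}<\infty$, then $\phi_s$ and $\phi_t$ extend to a homomorphism on the simply connected Chevalley group over $K$ with Cartan matrix $A|_{\{s,t\}}$. Such systems exist precisely if $(W,S)$ is \emph{crystallographic}, i.e.\ if $m_{st}\in\{2,3,4,6,\infty\}$ for all $s\neq t$.

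\subsection*{Types of unbounded nilpotency class}

We call an edge $\{s,t\}$ of the Coxeter diagram \emph{small} if $(|K|,m_{st})$ is $(2,4)$, $(2,6)$ or $(3,6)$. We say that the edge \emph{has a tail} if the following hold:
\begin{itemize}
\item $s$ and $t$ have exactly one common neighbour $r$, and $m_{rs}=m_{rt}=3$;
\item the component of $r$ in $S\setminus\{s,t\}$ is a path of type $A_k$, $k\ge1$, which starts at $r$ and contains no other neighbour of $s$ or of $t$.
\end{itemize}
We call $(W,S)$ \emph{flexible over $K$} if it satisfies one of the following conditions:
\begin{enumerate}[label=(F\arabic*)]
\item Some $m_{st}$ is infinite.
\item Some small edge lies in a triangle of the diagram and does not have a tail.
\item Either $K=\FF_3$ and there is a subdiagram of type $(2,6,6)$, or $K=\FF_2$ and there is a subdiagram of type $(2,4,6)$, $(2,6,6)$ or $(3,3,6)$.
\end{enumerate}

\begin{thmintro}\label{thmA}
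Let $K$ be a field and let $(W,S)$ be irreducible, crystallographic and of finite rank at least $3$. Suppose that $(W,S)$ is flexible over $K$. Then there is an integer $n_0$ such that for every $n$ with $n_0\le n\le\infty$ there exists an RGD-system $\mathcal D$ of type $(W,S)$ over $K$ with $\ndeg(\mathcal D)=n$.
\end{thmintro}

\begin{rkintro}
For right-angled types one can take $n_0=2$ (cf.\ Remark \ref{rem:rightangled} and Theorem \ref{thm:anchor}). Thus \cite[Theorems B and C]{Bi24a} are the special case in which $(W,S)$ is universal and $K=\FF_2$. Theorem \ref{thmA} also yields $\ndeg=\infty$ in characteristic $0$, and in $2$-spherical types such as $(4,4,4)$ over $\FF_2$ and $(6,6,6)$ over $\FF_3$.
\end{rkintro}

\subsection*{Types of bounded nilpotency class}

Apart from one family of diagrams over $\FF_2$, we prove that flexibility is also necessary.

\begin{thmintro}\label{thmB}
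Let $K$ be a field and let $(W,S)$ be irreducible, crystallographic, of finite rank at least $3$ and not flexible over $K$. If $K=\FF_2$, assume that no proper subdiagram has type $\tilde C_2$ or $\tilde G_2$. Then $\ndeg(\mathcal D)<\infty$ for every RGD-system $\mathcal D$ of type $(W,S)$ over $K$.
\end{thmintro}

\begin{corintro}
Let $(W,S)$ be irreducible, crystallographic and of finite rank at least $3$. Suppose that $K\neq\FF_2$ or that the rank is $3$. Then an RGD-system of type $(W,S)$ over $K$ with $\ndeg=\infty$ exists if and only if $(W,S)$ is flexible over $K$. For $|K|\ge4$ this means that $(W,S)$ is not $2$-spherical.
\end{corintro}

\begin{rkintro}
If there is no small edge, or if the type is affine or $3$-spherical, then Theorem \ref{thmB} follows from Caprace's bound and the presentations of Abramenko and M\"uhlherr \cite{AM97} and Allcock \cite{Al16}. We adapt their inductive method to the remaining diagrams.
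\end{rkintro}

\begin{rkintro}
We do not decide the question over $\FF_2$ for those non-flexible diagrams which properly contain $\tilde C_2$ or $\tilde G_2$. By \cite{GHM16}, the assumption on the rank in Theorem \ref{thmA} cannot be dropped.
\end{rkintro}

\subsection*{Overview}

Section \ref{sec:prelim} contains the facts about walls and Kac-Moody groups that we need. There we also change the action of the torus, a freedom which R\'emy and Ronan used in the right-angled case \cite{RR06}. In Section \ref{sec:blue} we define commutator blueprints over $K$ and integrate them. Section \ref{sec:ex} contains the proof of Theorem \ref{thmA}. We find root groups which split off as direct factors from the groups $U_w$ of a Kac-Moody group, and we install new commutation relations between such factors. As in \cite{Bi24a}, the role of a root in these relations is encoded in the surrounding galleries. Theorem \ref{thmB} is proved in Section \ref{sec:bounded}.

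\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Throughout, $K$ is a field and $(W,S)$ is a crystallographic Coxeter system of finite rank. We refer to \cite{AB08} for galleries, residues, projections and RGD-systems.
\end{convention}

\subsection*{Roots and walls}

Roots are half-spaces of $W$, and $\Phi_+$ is the set of roots containing $1$. We write $r_\alpha$ for the reflection of $\alpha$ and $(\alpha,\beta)$ for the open interval of a prenilpotent pair. For $c,d\in W$ we put
\[ \Phi(c,d):=\{\alpha\in\Phi\mid c\in\alpha,\ d\notin\alpha\}. \]
This set is closed under taking intervals. For $J\subseteq S$ we put $W_J:=\langle J\rangle$, $\Phi_J:=W_J\{\alpha_j\mid j\in J\}$ and ${}^JW:=\bigcap_{j\in J}\alpha_j$. A positive root outside $\Phi_J$ contains $W_J$. If $J$ is spherical, then $r_J$ denotes the longest element of $W_J$. For $w\in{}^JW$ we then have $\Phi(r_J,w)=\Phi(r_J,1)\sqcup\Phi(1,w)$ and
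\begin{equation}\label{eq:normal}
(\alpha,\lambda)\subseteq\Phi(1,w)\qquad\text{for all }\alpha\in\Phi(r_J,1),\ \lambda\in\Phi(1,w),
\end{equation}
because $\alpha$ is the only root in $\Phi_J$ which contains $\alpha\cap W_J$.

Let $e_\alpha$ be the unit vector of $\alpha$ in the canonical linear representation of $W$, and let $(\alpha|\beta)$ be the value of the invariant form on $e_\alpha,e_\beta$. We put $e_s:=e_{\alpha_s}$ and $c_{st}:=2\cos(\pi/m_{st})$. Two roots are \emph{nested} if one contains the other, and \emph{transverse} if all four sets $(\pm\alpha)\cap(\pm\beta)$ are non-empty. We use the following standard facts.

\begin{itemize}
\item The roots $\alpha,\beta$ are nested if and only if $(\alpha|\beta)\ge1$. In this case $(\alpha,\beta)$ consists of the roots strictly between them. A root transverse to $\alpha$ and $\beta$ is transverse to all of these.
\item The roots $\alpha,\beta$ are transverse if and only if $|(\alpha|\beta)|<1$. In this case both walls cut a common spherical residue of rank $2$. In particular, $|(\alpha|\beta)|<\frac12$ implies $(\alpha|\beta)=0$.
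\item If $W$ is infinite, there are two distinct nested roots (cf.\ \cite{BH93}).
\end{itemize}

We call $J\subseteq S$ \emph{indefinite} if it is irreducible and neither spherical nor affine. By a theorem of Caprace and R\'emy \cite[Theorem 14]{CR09}, for any two disjoint non-opposite roots in such a $\Phi_J$ there is a root in $\Phi_J$ disjoint from both.

The next two lemmas are modelled on the theory of strongly separated hyperplanes in \cite[Section 5]{CS11}; see also \cite[Lemma 11]{Ca06}. We give direct proofs.

\begin{lemma}\label{lem:sep}
Let $J\subseteq S$ be indefinite and let $\alpha\in\Phi_J$.
\begin{enumerate}[label=(\alph*)]
\item The span $V_\alpha$ of $\{e_\lambda\mid\lambda\in\Phi_J,\ \lambda\subseteq\alpha\}$ contains $e_j$ for all $j\in J$.
\item There is $\theta\in\Phi_J$ with $\theta\subsetneq\alpha$ such that every root in $\Phi$ which is transverse to $\alpha$ and to $\theta$ is orthogonal to $\Phi_J$.
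\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Claim:} If $\theta\in\Phi_J$ properly contains some $\beta\in\Phi_J$, then there is $\theta^*\subsetneq\theta$ in $\Phi_J$ such that every root transverse to $\theta$ and $\theta^*$ is orthogonal to $\theta$.

Choose $\beta'\in\Phi_J$ in $\theta\setminus\beta$ and put $\theta_0:=\theta$ and $\theta_1:=r_\beta\beta'\subseteq\beta$. Then $b:=(\theta_1|\theta)=(\beta'|\theta)-2(\beta'|\beta)(\beta|\theta)\ge3$. The roots $\theta_{i+1}:=-r_{\theta_i}\theta_{i-1}$ form a decreasing chain with $e_{\theta_{i-1}}+e_{\theta_{i+1}}=2b\,e_{\theta_i}$. If $\mu$ is transverse to $\theta_0$ and $\theta^*:=\theta_3$, it follows that $|(\mu|\theta_i)|<\frac12$ for $i=1,2$. Hence $\mu$ is orthogonal to $\theta_1$ and $\theta_2$, and therefore to $\theta_0$. This proves the claim.

Join two roots of $\Phi_J$ if they are not transverse. Let $\Psi$ be a component of this graph which contains two distinct nested roots. For $\theta\in\Psi$, one of $\pm\theta$ properly contains a root of $\Phi_J$. Applying $r_\theta$, we see that both do. By the claim, $\Phi_J\setminus\Psi$ is orthogonal to $\Psi$. As $J$ is irreducible, we obtain $\Psi=\Phi_J$.

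The space $V_\theta$ contains $e_\theta$. Hence it is $r_\theta$-invariant and $V_\theta=V_{-\theta}$. For $\lambda\subseteq\theta$ we infer $V_\lambda\subseteq V_\theta=V_{-\theta}\subseteq V_{-\lambda}=V_\lambda$. Since the graph is connected, $V_\theta$ does not depend on $\theta$, and (a) follows.

For $\theta\subsetneq\alpha$ in $\Phi_J$ let $X(\theta)$ be the span of the $e_\mu$, where $\mu\in\Phi$ is transverse to $\alpha$ and $\theta$. This space decreases with $\theta$. Choose $\theta$ such that its dimension is minimal. For every $\lambda\subseteq\theta$ in $\Phi_J$, the space $X(\theta)=X(\lambda^*)$ is orthogonal to $e_\lambda$. Now (b) follows from (a).
\end{proof}

We write $\theta\Subset\alpha$ if $\theta\subsetneq\alpha$ and no root is transverse to both. In this case, if $\mu$ is transverse to $\alpha$, then $\theta\subseteq\mu$ or $\theta\subseteq-\mu$. If $S$ is indefinite, then Lemma \ref{lem:sep} provides such a $\theta$ for every root $\alpha$.

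\begin{lemma}\label{lem:dyn}
Let $S$ be indefinite and let $D$ be a root.
\begin{enumerate}[label=(\alph*)]
\item Let $J\subseteq S$ and $\alpha,\beta\in\Phi_J$ with $\alpha\cap\beta\ne\emptyset$. Then $\alpha\cap\beta$ contains a root which lies in every positive root orthogonal to $\Phi_J$. Moreover, $D$ contains infinitely many pairwise disjoint roots.
\item For $1\ne g\in W$ there is a root $D'\subseteq D$ with $gD'\cap D'=\emptyset$.
\item Let $W_0\neq1$ be a normal subgroup of $W$. For every root $\theta$ there is $g\in W_0$ with $g\theta\subsetneq D$.
\item Let $\Sigma$ be a finite set of roots, each containing $D$. There is a root $D'\subsetneq D$ such that $g=1$ is the only element of $W$ which can satisfy both $g\Sigma\cap\Sigma\ne\emptyset$ and $gD'\cap D'\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We first find some root in $\alpha\cap\beta$. This is trivial if $\alpha,\beta$ are nested, and it follows from \cite[Theorem 14]{CR09} if $-\alpha,-\beta$ are disjoint. If $\alpha,\beta$ are transverse, then a root $\theta\Subset\alpha$ lies in a single sector of the finite dihedral group $\langle r_\alpha,r_\beta\rangle$. So some translate of $\theta$ lies in $\alpha\cap\beta$.

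After shrinking, we have a root $\theta\subseteq\alpha\cap\beta$ with $\theta\Subset\alpha$. Choose such a $\theta$ at minimal distance from $1$. If $\mu\in\Phi_+$ is orthogonal to $\Phi_J$, then $\theta\subseteq\mu$, since otherwise $\theta\subseteq-\mu$ and $r_\mu\theta$ is closer to $1$. For the last assertion, take roots $D\supsetneq\theta_1\supsetneq\theta_2\supsetneq\cdots$ and a root in each $\theta_i\setminus\theta_{i+1}$.

(b) By Lemma \ref{lem:sep}(a) there is a root $\theta\subseteq D$ with $g\theta\ne\theta$. Then $\theta\not\subseteq h\theta$ for some $h\in\{g,g^{-1}\}$. Take $D'\subseteq\theta\setminus h\theta$.

(c) Note first that $W$ can move any root $\theta$ into $D$. Indeed, after applying $r_\theta$ if necessary, we can assume $D\not\subseteq\theta$. Then there is a root $\mu\subseteq D\setminus\theta$, and $r_\mu\theta\subseteq\mu$.

Let $1\ne k\in W_0$. By (b) there is a root $E$ such that $E$ and $kE$ are disjoint and not opposite. We have $r_Er_{kE}\in W_0$, and by (a) some root contains $E\cup kE$. Hence every root contains disjoint roots $E_1,E_2$ with $r_{E_1}r_{E_2}\in W_0$. If $D\not\subseteq\theta$, we choose them in $D\setminus\theta$ and obtain $r_{E_1}r_{E_2}\theta\subseteq E_1\subsetneq D$. If $D\subseteq\theta$, we first move $\theta$ into $-\theta$ in this way.

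(d) Choose $D''\Subset E\Subset D$. Consider two minimal galleries from chambers $x,x_0\in D''$ to chambers $y,y_0\in-D$, and let $z,z_0$ be their last chambers in $E$. A root $\mu$ separating $z$ from $z_0$ is transverse to $E$. So each of the sets $D''$ and $-D$ lies on one side of $\mu$. By convexity they lie on different sides, and $\mu$ separates $x_0$ from $y_0$. This bounds the distance from $z$ to $z_0$. Thus some finite set $F\subseteq W$ meets every minimal gallery from $D''$ to $-D$.

Let $M$ be the maximum of the distances from a chamber of $F$ to a set $-\lambda$ with $\lambda\in\Sigma$. Suppose $\lambda\in\Sigma\cap g\Sigma$ and $x\in D''\cap gD''$. A shortest gallery from $x$ to $-\lambda$ meets both $F$ and $gF$ within distance $M$ of its end. This leaves only finitely many possibilities for $g$. We remove those different from $1$ by applying (b) repeatedly to $D''$.
\end{proof}

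\subsection*{Kac-Moody groups}

\begin{convention}\label{conv:A}
We fix a generalized Cartan matrix $A=(a_{st})$ with Weyl group $(W,S)$ such that $a_{st}\le-2$ whenever $m_{st}=\infty$. We also fix an integer matrix $\bar A=(\bar a_{st})$ with $\bar A\equiv A\pmod 2$ such that $\bar a_{st}=a_{st}$ whenever $m_{st}<\infty$.
\end{convention}

We identify $\Phi$ with the set of real roots of $A$, where $\langle\alpha_t,\alpha_s^\vee\rangle=a_{st}$. We call $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ the \emph{pairings} of $\alpha$ and $\beta$. Both have the sign of $(\alpha|\beta)$, and their product is at most $3$ if and only if $\alpha,\beta$ are transverse.

Let $\GG$ be the simply connected Kac-Moody group of $A$ over $K$, with root groups $U_\alpha=x_\alpha(K)$ and standard lifts $n_s$ of $s\in S$. We put $U(c,d):=\langle U_\alpha\mid\alpha\in\Phi(c,d)\rangle$. Each element of this group is uniquely a product of root elements, ordered along a given minimal gallery from $c$ to $d$. The group is presented by its root groups and the commutation relations
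\begin{equation}\label{eq:comm}
[x_\alpha(a),x_\beta(b)]=\prod\nolimits_{i,j\geq1}x_{i\alpha+j\beta}\bigl(C^{\alpha\beta}_{ij}a^ib^j\bigr).
\end{equation}
Suppose $\alpha\subsetneq\beta$ and $[U_\alpha,U_\beta]\ne1$. Then $\eta:=\alpha+\beta$ is a root, and it is the only one occurring on the right (cf.\ \cite[Proposition 1]{BP95} and \cite[Theorem 2]{Mo87}). As $\alpha\subsetneq\eta\subsetneq\beta$, the integers $\langle\alpha,\eta^\vee\rangle$ and $\langle\beta,\eta^\vee\rangle$ are positive. Their sum is $2$, so
\begin{equation}\label{eq:nested}
\langle\alpha,\eta^\vee\rangle=\langle\beta,\eta^\vee\rangle=1\qquad\text{and}\qquad\langle\eta,\alpha^\vee\rangle\ge4.
\end{equation}

\begin{remark}\label{rem:dihedral}
Let $m_{st}=\infty$. We write $\Phi_{\{s,t\}}=\{\pm\gamma_k\mid k\in\ZZ\}$, where $\gamma_0=-\alpha_t$, $\gamma_1=\alpha_s$ and $\gamma_k\subsetneq\gamma_{k+1}$. Then $\gamma_{k-1}+\gamma_{k+1}=b_k\gamma_k$ with $b_k\ge2$. Hence, if a linear form $f$ satisfies $f(\gamma_{k+1})\ge\max\{0,f(\gamma_k)\}$, then the differences $f(\gamma_{i+1})-f(\gamma_i)$ are non-decreasing for $i\ge k$. The same holds in the opposite direction and for coroots. It follows that all pairings within $\Phi_{\{s,t\}}$ have absolute value at least $2$. It also follows that $\alpha_s^\vee$, $\alpha_t^\vee$, $t\alpha_s^\vee$ and $s\alpha_t^\vee$ are the only positive coroots of $\Phi_{\{s,t\}}$ with a coefficient at most $1$.
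\end{remark}

\subsection*{Changing the torus}

Let $\bar Q$ be the free abelian group on symbols $\bar\alpha_s$, $s\in S$. Define $\langle\bar\alpha_t,\bar\alpha_s^\vee\rangle:=\bar a_{st}$ and $s(\lambda):=\lambda-\langle\lambda,\bar\alpha_s^\vee\rangle\bar\alpha_s$. This is an action of $W$ on $\bar Q$, and for $\alpha=w\alpha_s$ the elements $\bar\alpha:=w\bar\alpha_s$ and $\bar\alpha^\vee:=w\bar\alpha_s^\vee$ depend only on $\alpha$. Indeed, these assertions are polynomial identities in the entries $\bar a_{st}$ with $m_{st}=\infty$, and they hold whenever all these entries are at most $-2$.

\begin{lemma}\label{lem:bar}
If $\alpha,\beta$ are transverse or $\langle\alpha,\beta^\vee\rangle=\pm1$, then $\langle\bar\alpha,\bar\beta^\vee\rangle=\langle\alpha,\beta^\vee\rangle$. If $\eta=i\alpha+j\beta$ occurs in \eqref{eq:comm}, then $\bar\eta=i\bar\alpha+j\bar\beta$.
\end{lemma}
\begin{proof}
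A transverse pair is conjugate into $\Phi_J$ for a spherical $J$ of rank $2$, and there both assertions are clear. This covers all pairs with pairing $0$.

Suppose $\langle\alpha,\beta^\vee\rangle=\pm1$. We can assume $\beta=\alpha_s$ and $\alpha\in\Phi_+$, and we use induction on the height of $\alpha$. If $\alpha\in\Phi_{\{s,t\}}$ for some $t$, then $m_{st}<\infty$ by Remark \ref{rem:dihedral}, and we are done. Otherwise there are $t\ne s$ and $v\in\langle s,t\rangle$ such that $\alpha':=v\alpha$ has smaller height than $\alpha$ and minimal height in its $\langle s,t\rangle$-orbit. The root $\alpha'$ is positive, and the integers $p:=-\langle\alpha',\alpha_s^\vee\rangle$ and $q:=-\langle\alpha',\alpha_t^\vee\rangle$ are non-negative. Write $v\alpha_s^\vee=\pm(k\alpha_s^\vee+l\alpha_t^\vee)$ with $k,l\ge0$. Then $kp+lq=1$. So one summand is $1\cdot1$ and the other has a factor $0$. Those of $k,l,p,q$ which lie in $\{0,1\}$ do not change when we pass to $\bar A$. For $k,l$ this follows from Remark \ref{rem:dihedral}, and for $p,q$ by induction. The first assertion follows.

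In the situation of \eqref{eq:nested} we have $r_\eta\alpha=-\beta$. Hence $-\bar\beta=\bar\alpha-\langle\bar\alpha,\bar\eta^\vee\rangle\bar\eta=\bar\alpha-\bar\eta$.
\end{proof}

\begin{remark}\label{rem:rightangled}
If $m_{st}\in\{2,\infty\}$ for all $s\neq t$, the same induction shows that no pairing equals $\pm1$. Then all groups $U(c,d)$ are abelian.
\end{remark}

Put $T:=\Hom(\bar Q,K^\times)$. We call the character $\tau\mapsto\tau(\bar\alpha)$ of $T$ the \emph{weight} of $\alpha$, and we let $T$ act on $U_\alpha$ through this character. Let $N$ be the group of permutations of $\bigsqcup_\alpha U_\alpha$ generated by $T$ and by the conjugations with the $n_s$. The $n_s$ normalize $T$ and satisfy the braid relations. Since $\bar A\equiv A\pmod2$, we have $n_s^2=\bar\alpha_s^\vee(-1)$ in $N$. Thus $N/T=W$. By Lemma \ref{lem:bar}, a lift $n\in N$ of $w\in W$ induces isomorphisms $U(c,d)\to U(wc,wd)$, $u\mapsto{}^nu$.

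For spherical $J$ let $L_J$ be the group of $K$-points of the split reductive group with character lattice $\bar Q$, simple roots $\bar\alpha_j$ and simple coroots $\bar\alpha_j^\vee$, $j\in J$. Its Cartan matrix is $A|_J$. We identify its root groups with the $U_\alpha$, $\alpha\in\Phi_J$, and its monomial subgroup with the preimage $N_J$ of $W_J$ in $N$. We put $U_J^+:=U(1,r_J)$, $U_J^-:=U(r_J,1)$ and $B_J^\pm:=TU_J^\pm$. For $I\subseteq J$ we have $L_I\le L_J$.

\section{Commutator blueprints}\label{sec:blue}

Over $\FF_2$, a commutator blueprint in the sense of \cite{Bi24a,Bi24b} is a list of commutation relations. Over a general field it is more convenient to prescribe the group laws. We include Weyl-invariance in the definition.

\begin{definition}
A \emph{commutator blueprint over $K$} is a family of group laws $*$ on the sets $U(c,d)$, $c,d\in W$, with the following properties:
\begin{enumerate}[label=(B\arabic*)]
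\item If $\Phi(c',d')\subseteq\Phi(c,d)$, then $(U(c',d'),*)$ is a subgroup of $(U(c,d),*)$.
\item We have $u*v=uv$ if $u\in U(c,x)$ and $v\in U(x,d)$, where $x$ lies on a minimal gallery from $c$ to $d$. If $c,d$ lie in a common spherical residue, then $u*v=uv$ for all $u,v\in U(c,d)$.
\item For distinct $\alpha,\beta\in\Phi(c,d)$, the inclusion $[U_\alpha,U_\beta]\le\langle U_\mu\mid\mu\in(\alpha,\beta)\rangle$ holds with respect to $*$.
\item The maps $u\mapsto{}^nu$, $n\in N$, are isomorphisms with respect to $*$.
\end{enumerate}
\end{definition}

For $K=\FF_2$ and for universal type or type $(4,4,4)$, the next theorem is due to Bischof \cite{Bi24b,Bi25}. Like him, we first construct parabolic subgroups. We then amalgamate them using non-positive curvature.

\begin{theorem}\label{thm:int}
For every commutator blueprint over $K$ there is an RGD-system of type $(W,S)$ over $K$ with $U_w\cong(U(1,w),*)$ for all $w\in W$.
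\end{theorem}
\begin{proof}
In this proof $U(c,d)$ carries the law $*$. By (B2) it is generated by its root groups. Let $U_+$ be the direct limit of the groups $U(1,d)$ along the inclusions $U(1,d)\le U(1,ds)$, where $s\in S$ and $\ell(ds)>\ell(d)$. As roots are connected, we have a well-defined map $U_\alpha\to U_+$ for each $\alpha\in\Phi_+$. Put $B:=T\ltimes U_+$.

\emph{Step 1: Let $j\in S$, and let $c,d\in\alpha_j$ be adjacent to $jc$ and $jd$, respectively. Then $L_{\{j\}}$ acts on $U(c,d)$.}

We have $\Phi(c,d)=\Phi(jc,jd)$, so $N_{\{j\}}$ acts on $U(c,d)$. The sets $\Phi(c,jd)$ and $\Phi(jc,d)$ arise from $\Phi(c,d)$ by adding $\alpha_j$ and $-\alpha_j$. So $U_{\alpha_j}$ and $U_{-\alpha_j}$ act by conjugation, by (B3). By (B4) we obtain an action of the semidirect product of $N_{\{j\}}$ with the free product of $U_{\alpha_j}$ and $U_{-\alpha_j}$. With the usual choice of signs, $L_{\{j\}}$ is the quotient of this group by the relations
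\[ x_{\alpha_j}(a)\,x_{-\alpha_j}(a^{-1})\,x_{\alpha_j}(a)=\bar\alpha_j^\vee(a)\,n_j\qquad(a\in K^\times). \]
It suffices to check these on $U_\lambda$ for $\lambda\in\Phi(c,d)$. The root $\lambda$ is transverse to $\alpha_j$. Let $R$ be a spherical residue of rank $2$ cut by both walls. By (B1) and (B2), the groups $U_{\pm\alpha_j}$ act on $U(\proj_Rc,\proj_Rd)\ge U_\lambda$ as they do in $\GG$. So the left side acts on $U_\lambda$ as $\alpha_j^\vee(a)n_j\in\GG$. By Lemma \ref{lem:bar} the right side does the same.

\emph{Step 2: For each spherical $J$ we construct a group $P_J$ with a surjection onto $L_J$ such that $B$ is the preimage of $B_J^+$.}

Let $w\in{}^JW$. By \eqref{eq:normal} we have $U(r_J,w)=U_J^-\ltimes U(1,w)$, so $B_J^-$ acts on $U(1,w)$. Suppose that $j\in J$ satisfies $w^{-1}jw\in S$. By Step 1, $L_{\{j\}}$ acts on $U(jr_J,w)=U(jr_J,1)\ltimes U(1,w)$. It preserves both factors, and it acts on the first one as in $L_J$. Hence the action of $B_J^-$ on $U(1,w)$ extends to the parabolic subgroup $Q_j:=L_{\{j\}}\ltimes U(jr_J,1)$ of $L_J$.

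Let $X_J$ be the group with generators $[g,v]_w$, where $g\in L_J$, $w\in{}^JW$ and $v\in U(1,w)$, and with the following relations:
\begin{enumerate}[label=(\roman*)]
\item $v\mapsto[g,v]_w$ is a homomorphism;
\item $[g,v]_w=[g,v]_{ws}$ if $s\in S$, $ws\in{}^JW$ and $\ell(ws)>\ell(w)$;
\item $[gp,v]_w=[g,{}^pv]_w$ for $p\in B_J^-$;
\item $[gp,v]_w=[g,{}^pv]_w$ for $p\in Q_j$, if $j\in J$ and $w^{-1}jw\in S$.
\end{enumerate}
The group $L_J$ acts on $X_J$ by left multiplication on $g$. We put $P_J:=L_J\ltimes X_J$. It remains to find a $T$-equivariant isomorphism $\iota\colon U_+\to U_J^+\ltimes X_J$.

Write $d\in W$ as $xw$ with $x\in W_J$ and $w\in{}^JW$, and let $n\in N_J$ be a lift of $x$. Then $U(1,d)=U(1,x)\ltimes{}^nU(1,w)$. Let $\iota$ be the inclusion on $U(1,x)$, and put $\iota({}^nv):=[n,v]_w$. By (iii) this does not depend on $n$, and it is a homomorphism because $n^{-1}U(1,x)n\le U_J^-$. Suppose $\ell(ds)>\ell(d)$. Then either $ws\in{}^JW$, or $ws=jw$ for some $j\in J$. The definitions of $\iota$ for $d$ and $ds$ agree by (ii) in the first case and by (iv) in the second. So $\iota$ is defined on $U_+$.

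We define the inverse $\kappa$ to be the natural map on $U_J^+$. By the Birkhoff decomposition, $g\in L_J$ can be written as $unb$ with $u\in U_J^+$, $n\in N_J$ and $b\in U_J^-$. We put
\[ \kappa([g,v]_w):=u\cdot{}^n({}^bv)\cdot u^{-1}. \]
Here $n$ is unique. If $n$ lifts $x$, then $u$ is unique up to right multiplication by $U(1,x)$. So $\kappa$ is well-defined on the generators, by (B4) and the relations in $U(1,xw)$. It clearly respects (i), (ii) and (iii).

It suffices to check (iv) for one element $g$ in each left coset of $Q_j$. We take $g=un$, where $n$ lifts an element $x$ with $\ell(xj)>\ell(x)$. Since $Q_j=U_{\alpha_j}B_J^-\cup n_jB_J^-$, we can assume $p=n_j$ or $p\in U_{\alpha_j}$. The first case is clear. In the second case $gp=(u\cdot{}^np)\,n$ with ${}^np\in U_J^+$. The required identity ${}^np\cdot{}^nv\cdot({}^np)^{-1}={}^n({}^pv)$ holds in $U(x,xjw)\le U(1,xjw)$. Thus $\kappa$ is a homomorphism. The maps $\iota$ and $\kappa$ are inverse to each other on generators.

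\emph{Step 3: For spherical $I\subseteq J$, the inclusions of $L_I$ and $B$ extend to an embedding $P_I\to P_J$.}

By the definition of $\iota$, the following relations hold in $P_J$:
\begin{equation}\label{eq:weyl}
n_jun_j^{-1}={}^{n_j}u\qquad(j\in J,\ \alpha\in\Phi_+\setminus\{\alpha_j\},\ u\in U_\alpha).
\end{equation}
We claim that $P_J$ is the quotient of the amalgam of $L_J$ and $B$ over $B_J^+$ by these relations. In that quotient, $nun^{-1}={}^nu$ holds for $n\in N_J$, $\alpha\in\Phi_+\setminus\Phi_J$ and $u\in U_\alpha$. We have to verify (i)--(iv) for the elements $gvg^{-1}$. Relations (i) and (ii) are clear, and so is (iii) for $p\in T$. For $p\in U_J^-$, conjugation with a lift of $r_J$ turns (iii) into a relation of $U(1,r_Jw)$. Finally, (iv) follows because $Q_j=\langle B_J^-,n_j\rangle$. This proves the claim.

We obtain a homomorphism $P_I\to P_J$. Suppose that $gv$ lies in its kernel, where $g\in L_I$ and $v\in X_I\le B$. Then $g\in L_I\cap B_J^+=B_I^+$. So $gv\in B$, and $gv=1$ by Step 2.

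\emph{Step 4: The RGD-system.}

The groups $P_J$ form a simple complex of groups over the Davis chamber of $(W,S)$, which is simply connected. Its local developments depend only on the coset spaces $P_J/P_I$ and the projections between them. By Steps 2 and 3 these are the flag varieties of $L_J$. So the local developments are the same as for the standard parabolic subgroups of $\GG$. The development of the latter complex is the Davis realization of a building, which is CAT$(0)$ by \cite{Da98}. Hence our complex of groups is non-positively curved. By \cite[Theorem II.12.28]{BH99} it is strictly developable, i.e.\ every $P_J$ embeds into the direct limit $G$ of these groups.

The group $N$ is the direct limit of the $N_J$, so it maps to $G$. For $\alpha\in\Phi$ choose a lift $n\in N$ of a chamber in $\alpha$. We map $U_\alpha$ to $G$ by $u\mapsto n\cdot{}^{n^{-1}}u\cdot n^{-1}$. By \eqref{eq:weyl} and the connectedness of $\alpha$, this does not depend on $n$. These maps are $N$-equivariant, and they agree with the inclusions into the groups $L_J$. In particular they are injective, and they extend to homomorphisms $U(c,d)\to G$.

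Now the commutation axiom of an RGD-system follows from (B3). The elements $m(u)$ exist in $N_{\{s\}}\le L_{\{s\}}$. We have $U_{-\alpha_s}\not\le B$, since this holds in $P_{\{s\}}$. Finally, $G$ is generated by the root groups and by $T$, which normalizes them. Thus $(G,(U_\alpha)_{\alpha\in\Phi})$ is an RGD-system, and the subgroups $L_J$ show that it is over $K$. The map $U(1,w)\to U_w$ is bijective by (B2) and \cite[Corollary 8.34]{AB08}.
\end{proof}

\section{Examples of commutator blueprints}\label{sec:ex}

\begin{convention}
In this section $S$ is indefinite. Unless $*$ is mentioned, the groups $U(c,d)$ carry the law of $\GG$.
\end{convention}

\subsection*{The general construction}

\begin{definition}
Let $\Sigma$ be a finite set of roots, each containing the chamber $c$. A \emph{character at $c$ supported in $\Sigma$} is a family $\chi$ of linear forms $\chi_\lambda\colon U_\lambda\to K$, $\lambda\in\Phi$, which extends to a homomorphism $U(c,d)\to K$ for every $d\in W$. We require that the roots $\lambda$ with $\chi_\lambda\ne0$ lie in $\Sigma$ and all have the same weight.

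An \emph{anchor} consists of a finite set $\Sigma\subseteq\Phi$, roots $\beta,\gamma\in\Sigma$, a root $D\subseteq\bigcap_{\lambda\in\Sigma}\lambda$ and two families $\chi,\chi'$ such that the following hold:
\begin{enumerate}[label=(A\arabic*)]
\item $\chi$ and $\chi'$ are characters supported in $\Sigma$ at every $c\in D$, and $\chi_\gamma\ne0\ne\chi'_\beta$.
\item $U_\gamma$ is central in $U(c,d)$ for all $c\in D$ and $d\in r_\gamma D$.
\item The kernel $W_0$ of the action of $W$ on $T$ is non-trivial. There are characters $\omega,\nu$ of $T$ such that $\nu$ is the weight of a root in $W\beta$ and, for each $k\geq0$, $\omega\nu^k$ is the weight of a root in $W\gamma$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:anchor}
Suppose that an anchor exists, and let $n_0$ be the maximum of $2$ and the value of $\ndeg$ for $\GG$. Then $n_0<\infty$, and every element of $\{n_0,n_0+1,\dots\}\cup\{\infty\}$ is the value of $\ndeg$ for some RGD-system of type $(W,S)$ over $K$.
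\end{theorem}
\begin{proof}
The finiteness of $n_0$ is \cite[Theorem 1.2]{Ca07}. By Lemma \ref{lem:dyn}(d) we can assume that $D\subsetneq\lambda$ for all $\lambda\in\Sigma$ and that
\begin{equation}\label{eq:unique}
g\Sigma\cap g'\Sigma\neq\emptyset\ \text{ and }\ gD\cap g'D\ne\emptyset\quad\Longrightarrow\quad g=g'.
\end{equation}
Inside $D$ we choose pairwise disjoint roots $D_0$, $D_1$ and $D_{n,I}$, where $n\ge1$ and $I\subseteq\{1,\dots,n\}$.

\emph{Step 1: Chains of roots.} Fix $n\ge1$ and put $M:=n+2^n$. List the subsets of $\{1,\dots,n\}$ as $I_{n+1},\dots,I_M$, in order of non-increasing cardinality. Starting from any root $\zeta_0$, we choose $g_m\in W$ and roots $\zeta_m$ as follows.
\begin{itemize}
\item For $1\le m\le n$ we require that $-g_m\beta$ has weight $\nu$ and that $\zeta_{m-1}\subsetneq-g_m\beta$. We put $\zeta_m:=-g_mD_1$.
\item For $n<m\le M$ we require that $g_m\gamma$ has weight $\omega\nu^{|I_m|}$ and that $\zeta_{m-1}\subseteq g_mD_{n,I_m}$. We put $\zeta_m:=-g_mr_\gamma D_0$.
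\end{itemize}
The weights can be achieved by (A3). The inclusions can then be achieved by multiplying $g_m$ with an element of $W_0$, by Lemma \ref{lem:dyn}(c). For all $\lambda\in\Sigma$ we have
\begin{equation}\label{eq:chain}
-g_m\lambda\subsetneq\zeta_m\quad(m\le n),\qquad\qquad\zeta_{m-1}\subsetneq g_m\lambda\ \text{ and }\ g_m\gamma\subsetneq\zeta_m\quad(m>n).
\end{equation}
In particular $\zeta_0\subsetneq\dots\subsetneq\zeta_M$. We fix lifts $\tilde g_m\in N$. All these data depend on $n$.

\emph{Step 2: Characters and central elements.} Let $\mathcal N$ be a non-empty set of positive integers. A \emph{copy} is a pair $\pi=(n,h)\in\mathcal N\times W$. For each copy we choose a lift $\tilde h\in N$ of $h$, and we put $\zeta_\pi:=h\zeta_n$. Fix $c,d\in W$ and put $U:=U(c,d)$. We call $\pi$ \emph{active} if $\zeta_\pi\in\Phi(c,d)$.

Let $z\colon K\to U_\gamma$ be the inverse of $\chi_\gamma$. Let $\psi$ be the composite of $\chi'$ with the Chevalley involution of $\GG$. Then $\psi$ is supported in $-\Sigma$, and it defines a homomorphism on $U(c',d')$ whenever $d'\in D$.

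Let $\pi$ be active. For $1\le i\le n$ we transport $\psi$ by $\tilde h\tilde g_i$ and obtain $\psi_{\pi,i}$. For $I=I_m$ we transport $\chi$ and $z$ by $\tilde h\tilde g_m$ and obtain $\chi_{\pi,I}$ and $z_{\pi,I}$. Since $d\in hg_iD_1$ and $c\in hg_mD_{n,I}$, both $\psi_{\pi,i}$ and $\chi_{\pi,I}$ are homomorphisms $U\to K$. By \eqref{eq:chain},
\begin{equation}\label{eq:support}
\psi_{\pi,i}\text{ is supported on roots }\subsetneq\zeta_\pi,\qquad\chi_{\pi,I}\text{ is supported on roots }\supsetneq\zeta_\pi.
\end{equation}
We call $(\pi,I_m)$ \emph{complete} if $\pi$ is active and $d\notin h\zeta_m$, i.e.\ $d\in hg_mr_\gamma D_0$. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item A root lies in $hg_m\Sigma$ for at most one pair $(\pi,I_m)$ with $\pi$ active. Indeed, $c\in hg_mD_{n,I_m}$. So $hg_m$ is determined by \eqref{eq:unique}, and then $(n,I_m)$ is determined by the position of $c$.
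\item If $\chi_{\pi,I}$ is non-trivial on $U$, then $(\pi,I')$ is complete for every $I'\supsetneq I$. This follows from \eqref{eq:chain} and the ordering of the subsets.
\item If $(\pi,I)$ is complete, then $z_{\pi,I}(K)$ is central in $U$ and is killed by $\psi_{\pi',i}$ for every active $\pi'=(n',h')$ and every $i$. The first part is (A2). If the second part failed, then $hg_mr_\gamma\gamma\in h'g'_i\Sigma$, where $I=I_m$ and $g_i'$ belongs to $n'$. Moreover, $d\in hg_mr_\gamma D_0\cap h'g'_iD_1$. By \eqref{eq:unique} this contradicts $D_0\cap D_1=\emptyset$.
\end{enumerate}

\emph{Step 3: The new group law.} For active $\pi$, $1\le i\le n$ and $a\in K$ we define
\[ \phi_{\pi,i}^a(u):=u\prod\nolimits_{I\not\ni i}z_{\pi,I\cup\{i\}}\bigl(a\,\chi_{\pi,I}(u)\bigr). \]
By (b) and (c) this is an endomorphism of $U$ which preserves all $\psi_{\pi',i'}$. By (a), $\chi_{\pi',I'}\circ z_{\pi,I}$ is the identity of $K$ for $(\pi',I')=(\pi,I)$, and it is trivial otherwise. Hence $\phi_{\pi,i}^a\phi_{\pi,i}^b=\phi_{\pi,i}^{a+b}$, and maps belonging to different copies commute. For $i\ne j$ the maps $\phi^a_{\pi,i}$ and $\phi^b_{\pi,j}$ commute as well, because in either order the only mixed term is $\prod_{I\not\ni i,j}z_{\pi,I\cup\{i,j\}}(ab\,\chi_{\pi,I}(u))$. By (a), only finitely many copies give non-trivial maps. So we can put
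\[ \phi_v:=\prod\nolimits_{\pi,i}\phi_{\pi,i}^{\psi_{\pi,i}(v)}\qquad\text{and}\qquad u*v:=\phi_v(u)\,v. \]
The map $v\mapsto\phi_v$ is a homomorphism onto an abelian group $Y$ of automorphisms of $U$, and it is constant on $Y$-orbits. Therefore the pairs $(\phi_u,u)$ form a subgroup of $Y\ltimes U$, where $(y,u)(y',v)=(yy',y'(u)v)$. The law induced on $U$ is $*$. (This is the familiar description of regular subgroups of a holomorph.)

\emph{Step 4: The laws $*$ form a commutator blueprint.} Suppose $\Phi(c',d')\subseteq\Phi(c,d)$, and let $\pi$ be active for $(c,d)$ but not for $(c',d')$. By \eqref{eq:support}, either all $\psi_{\pi,i}$ or all $\chi_{\pi,I}$ vanish on $U(c',d')$. So $\pi$ does not contribute to products of elements of $U(c',d')$. This proves (B1).

Let $u\in U(c,x)$ and $v\in U(x,d)$ be as in (B2). If $x\in\zeta_\pi$, then all $\chi_{\pi,I}(u)$ vanish. Otherwise all $\psi_{\pi,i}(v)$ vanish. Hence $\phi_v(u)=u$. The second part of (B2) follows from \eqref{eq:support}, since a spherical residue is not cut by two distinct nested roots.

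For (B3), let $\alpha$ precede $\alpha'$ on a minimal gallery from $c$ to $d$, and let $v\in U_\alpha$ and $u\in U_{\alpha'}$. By \eqref{eq:chain} we have $u*v=uvy$, where $y$ is a product of central elements from root groups $U_\mu$ with $\alpha\subsetneq\mu\subsetneq\alpha'$. Hence $u*v=vku$, where $k$ is a product of elements of the $U_\mu$ with $\mu\in(\alpha,\alpha')$, ordered along the gallery. By (B2) this whole product can be read with respect to $*$. This proves (B3).

The weights attached to $\psi_{\pi,i}$ and $\chi_{\pi,I}$ multiply to the weight attached to $z_{\pi,I\cup\{i\}}$. Thus $\phi_v$ does not depend on the lifts $\tilde h$. As $W$ permutes the copies, (B4) follows.

\emph{Step 5: The nilpotency class.} Let $n\in\mathcal N$ and $\pi=(n,1)$, and choose $c\in\zeta_0$ and $d\notin\zeta_M$. Then every $(\pi,I)$ is complete. The group $U_{-g_j\beta}\le U$ is mapped onto $K$ by $\psi_{\pi,j}$, and it is killed by $\psi_{\pi,i}$ for $i<j$. So there are $v_1,\dots,v_n\in U$ with $\psi_{\pi,i}(v_j)=\delta_{ij}$. For $u=z_{\pi,I}(1)$ and $i\notin I$ we obtain from (a) and (c) that
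\[ u*v_i=v_i*\phi_{v_i}(u)=v_i*u*z_{\pi,I\cup\{i\}}(1). \]
Hence the iterated commutator of $z_{\pi,\emptyset}(1),v_1,\dots,v_n$ with respect to $*$ is non-trivial. So $(U,*)$ has class at least $n+1$.

Now let $\mathcal N=\{n\}$ and let $c,d$ be arbitrary. Let $Z_k$ be the central subgroup of $U$ generated by the $z_{\pi,I}(K)$ with $(\pi,I)$ complete and $|I|\ge k$. Then $[U,Y]\le Z_1$, $[Z_k,Y]\le Z_{k+1}$ and $Z_{n+1}=1$. Moreover, $Y$ centralizes $[U,U]$. For the lower central series we deduce $C^{k+1}(Y\ltimes U)\le C^{k+1}(U)Z_k$ for all $k\ge1$. So $(U,*)$ has class at most $\max\{n_0,n+1\}$.

By Theorem \ref{thm:int}, the choice $\mathcal N=\{n\}$ with $n+1\ge n_0$ yields $\ndeg=n+1$. An infinite set $\mathcal N$ yields $\ndeg=\infty$.
\end{proof}

It remains to find anchors. We call a root $\eta\ne\pm\lambda$ \emph{remote from $\lambda$} if both pairings of $\eta$ and $\lambda$ have absolute value at least $2$. Such a root is not transverse to $\lambda$. We call $\eta$ \emph{next to $\lambda$} if the two roots are transverse and $(\eta,\lambda)=\emptyset$.

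\begin{lemma}\label{lem:crit}
Let $\Sigma\subseteq\Phi_+$ be finite and let $\gamma\in\Sigma$. Let $D$ be a root such that, for all $c\in D$, every root in $\Phi(1,c)$ is remote from every root in $\Sigma$.
\begin{enumerate}[label=(\alph*)]
\item Every root in $\Sigma$ contains $D$, and every character at $1$ supported in $\Sigma$ is a character at each $c\in D$.
\item If every root in $\Phi(1,r_\gamma)\setminus\{\gamma\}$ is next to $\gamma$ or remote from $\gamma$, then \textup{(A2)} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first assertion holds because no root is remote from itself. Consider a relation \eqref{eq:comm} with $c\in\alpha\cap\beta$. If $\alpha,\beta$ are positive, then the character respects it by assumption. If $\alpha$, say, is negative, then $\alpha$ is remote from all roots in $\Sigma$. A root $\lambda$ occurring on the right side is transverse to $\alpha$ or satisfies $\langle\alpha,\lambda^\vee\rangle=1$. Hence $\lambda\notin\Sigma$.

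(b) Let $c\in D$ and $d\in r_\gamma D$. We have $\Phi(c,d)\subseteq\Phi(c,1)\cup\Phi(1,r_\gamma)\cup\Phi(r_\gamma,d)$. So every root in $\Phi(c,d)\setminus\{\gamma\}$ is next to $\gamma$ or remote from $\gamma$. Suppose $[U_\gamma,U_\epsilon]\ne1$ for such a root $\epsilon$. Then $\epsilon$ is remote from $\gamma$, so the two roots are nested. By \eqref{eq:nested}, the root $\gamma+\epsilon\in\Phi(c,d)$ is neither next to $\gamma$ nor remote from $\gamma$. This is a contradiction.
\end{proof}

\subsection*{Examples which are not $2$-spherical}

\begin{proposition}\label{prop:F1}
If \textup{(F1)} holds, then an anchor exists for suitable $A$ and $\bar A$.
\end{proposition}
\begin{proof}
Let $m_{st}=\infty$ and $J:=\{s,t\}$. Let $r\notin J$ be a neighbour of $s$ or $t$. If one of $m_{rs},m_{rt}$ is finite and even, we choose the notation such that $m_{rs}$ is. Put
\[ (a_{st},a_{ts}):=(-3,-2)\qquad\text{and}\qquad(\bar a_{st},\bar a_{ts}):=(-1,0). \]
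On all other edges labelled $\infty$ we give $A$ the entries $-2$ and $\bar A$ the entries $0$. With the notation of Remark \ref{rem:dihedral}, let $\beta:=\gamma_5\in W\alpha_s$, $\gamma:=\gamma_6\in W\alpha_t$ and $\Sigma:=\{\beta,\gamma\}$. Let $D\subseteq\alpha_s\cap\alpha_t$ be a root as in Lemma \ref{lem:dyn}(a).

Let $c\in D$ and $\eta\in\Phi(1,c)$. Then $\eta$ lies outside $\Phi_J$ and is not orthogonal to $\Phi_J$. By minimizing the height on the orbit $W_J\eta$ we find $j\in\ZZ$ with $(\eta|\gamma_j)\ge0\ge(\eta|\gamma_{j+1})$. These two numbers are not both $0$. By Remark \ref{rem:dihedral}, both pairings of $\eta$ and $\gamma_k$ are at most $-2$ for $k\ge j+3$, and both are at least $2$ for $k\le j-2$. In particular $\eta$ and $\gamma_{j-2}$ are nested. As $W_J\subseteq\eta$, we get $\gamma_{j-2}\subseteq\eta$. Now $c\in\gamma_1\setminus\eta$ forces $j\le2$. Hence $\eta$ is remote from $\beta$ and $\gamma$.

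If a root of $\Phi_J$ is a positive combination of two positive roots, then these lie in $\Phi_J$. By Remark \ref{rem:dihedral} and \eqref{eq:nested}, all relations \eqref{eq:comm} within $\Phi_J$ are trivial. So the coordinates of $U_\gamma$ and $U_\beta$ are characters $\chi$ and $\chi'$ at $1$. Moreover, all roots in $\Phi(1,r_\gamma)\setminus\{\gamma\}\subseteq\Phi_J$ are remote from $\gamma$. Lemma \ref{lem:crit} yields (A1) and (A2).

We turn to (A3). We have $t\bar\alpha_s=\bar\alpha_s$ and
\[ s(\bar\alpha_t+k\bar\alpha_s)=\bar\alpha_t+(1-k)\bar\alpha_s,\qquad t(\bar\alpha_t+k\bar\alpha_s)=-(\bar\alpha_t-k\bar\alpha_s). \]
As $W\bar\alpha_t$ is closed under negation, it contains $\bar\alpha_t+k\bar\alpha_s$ for all $k\in\ZZ$. So we can take the weights of $\alpha_t$ and $\alpha_s$ for $\omega$ and $\nu$. To show $W_0\ne1$ we distinguish three cases.
\begin{enumerate}[label=(\roman*)]
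\item There is another edge $\{p,q\}$ labelled $\infty$. Then $(pq)^2$ acts trivially on $\bar Q$.
\item $m_{rs}=m_{rt}=3$. Then $(r\alpha_s|\alpha_t)=-\frac32$, so $rsrt$ has infinite order. With respect to $\bar A$, the pairings of $r\alpha_s$ and $\alpha_t$ are $-1$ and $-2$. So $(rsrt)^4$ acts trivially on $\bar Q$.
\item $m_{rs}$ is finite and even. Let $\rho\in\Phi_{\{r,s\}}$ be the positive root orthogonal to $\alpha_s$. Then $(\rho|\alpha_t)\le-\frac12$. The positive roots $\alpha_s$, $t\alpha_s$ and $r_\rho t\alpha_s$ have mutual products $-1$, $-1$ and $1-8(\rho|\alpha_t)^2\le-1$. So their opposites are pairwise disjoint, and by ping-pong the product $w$ of their reflections has infinite order. All three roots have the image $\bar\alpha_s$ in $\bar Q$. Hence $w$ acts on $\bar Q$ as a reflection along $\bar\alpha_s$, and $w^2\in W_0$.\qedhere
\end{enumerate}
\end{proof}

\subsection*{Examples of $2$-spherical type}

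\begin{convention}
In this subsection $(W,S)$ is $2$-spherical and $K=\FF_p$ with $p\in\{2,3\}$. Thus $\bar A=A$.
\end{convention}

Let $R$ be a residue whose type is a small edge, with label $m$. Let $\mu,\mu'$ be the \emph{simple roots} of $R$, i.e.\ the two roots which contain $\proj_R1$ and separate it from an adjacent chamber of $R$. We assume that $\mu$ is the short one. The \emph{exceptional pair} of $R$ is $\{\mu+\mu',\,p\mu+\mu'\}$.

Consider Chevalley's relations between the positive roots of $R$ (cf.\ \cite[Section 2]{Al16}). In characteristic $p$, the exceptional roots occur only in $[x_\mu(a),x_{\mu'}(b)]$, where their coordinates are $\pm ab$ and $\pm a^pb$. As $a^p=a$, these relations are respected by a pair of non-zero linear forms on the two exceptional root groups. For $m=4$ this coupling underlies the examples of type $(4,4,4)$ in \cite{Bi24a}. The two exceptional roots have the same weight, since they differ by $(p-1)\mu$.

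We will take $\beta=\gamma$ and $\chi'=\chi$, where $\gamma$ belongs to an exceptional pair. Then (A3) holds. Indeed, $W_0\ne1$ because $T$ is finite, and $T=1$ for $p=2$. For $p=3$, the roots of either length in $G_2$ represent all three non-zero classes of the root lattice modulo $2$. So we can take for $\omega,\nu$ the weights of two different classes.

If $R$ contains $1$, then its exceptional pair $\Sigma$ supports a character at $1$. For $\gamma=\mu+\mu'$ the set $\Phi(1,r_\gamma)$ consists of $\gamma$ and two roots next to $\gamma$. So in this case we only have to find a root $D$ as in Lemma \ref{lem:crit}.

\begin{remark}\label{rem:remote}
An exceptional root is a combination of $\mu,\mu'$ with positive integer coefficients, and the same holds for the coroots. Hence a root $\eta$ with $(\eta|\mu)<0$ and $(\eta|\mu')<0$ is remote from both exceptional roots.
\end{remark}

Let $J=\{q_1,q_2,q_3\}\subseteq S$ be indefinite. Then $W_J$ is a cocompact reflection group of the hyperbolic plane. We extend $(q_n)$ periodically and put $\theta_n:=q_1\cdots q_{n-1}\alpha_{q_n}$. These are the roots crossed by the gallery of type $(q_1,q_2,\dots)$ from $1$. For a vector $v$, the numbers $y_n:=-2(e_{\theta_n}|v)$ satisfy
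\begin{equation}\label{eq:rec}
y_n+y_{n+3}=c_{q_nq_{n+1}}\,y_{n+1}+c_{q_nq_{n+2}}\,y_{n+2}.
\end{equation}
If $J$ is a triangle in the diagram, then both coefficients are at least $1$, and induction gives
\begin{equation}\label{eq:mono}
y_1,y_2\ge0\ \text{ and }\ y_3\ge y_1\quad\Longrightarrow\quad y_{n+2}\ge y_n\text{ for all }n.
\end{equation}
The same holds for the sequences $-\langle\lambda,\theta_n^\vee\rangle$ and $-\langle\theta_n,\lambda^\vee\rangle$. For these, the coefficients in \eqref{eq:rec} are absolute values of entries of $A$.

\begin{lemma}\label{lem:escape}
Suppose that $y_n>0$ for some $v$ and all $n$. Then the gallery above is minimal. Let $\Lambda\subseteq\Phi_J$ be a finite set of roots, each containing all but finitely many of its chambers. Then there is a root $D$ such that every $\eta\in\Phi(1,c)$ with $c\in D$ is one of the $\theta_n$ or satisfies $-\eta\subseteq\lambda$ for all $\lambda\in\Lambda$.
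\end{lemma}
\begin{proof}
No two $\theta_n$ are opposite, so the gallery crosses no wall twice. Hence $w:=q_1q_2q_3$ has infinite order and is a glide reflection. Let $\xi$ be its attracting fixed point. Distinct walls have no common end, because $W_J$ contains no parabolic isometry. So a wall ending at $\xi$ would be the axis of $w$. Then $w$ would interchange its two sides, and the gallery would cross it repeatedly. Thus no wall ends at $\xi$.

It follows that there is a half-plane $H$ which is a neighbourhood of $\xi$, lies in all $\lambda\in\Lambda$ and avoids the chamber $1$. Fix a smaller such half-plane at positive distance from the boundary line of $H$. The walls which meet it and are not contained in $H$ pass through a fixed compact set, so there are only finitely many of them. Hence $\xi$ has a convex neighbourhood $H'\subseteq H$ such that every wall meeting $H'$ is contained in $H$.

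Applying a high power of $w$ to a root whose closure avoids the repelling point, we find $E\in\Phi_J$ inside $H'$. Let $E'\subsetneq E$ be as in Lemma \ref{lem:sep}(b). By Lemma \ref{lem:dyn}(a) there is a root $D\subseteq E'$ which lies in every positive root orthogonal to $\Phi_J$.

Let $c\in D$ and $\eta\in\Phi(1,c)$. Suppose first $\eta\in\Phi_J$. If the wall of $\eta$ meets $H'$, then $-\eta$ lies in $H$. Otherwise $H'$ lies in $-\eta$, and $\eta$ is one of the $\theta_n$. Now suppose $\eta\notin\Phi_J$. Then $W_J\subseteq\eta$, and $\eta$ is not orthogonal to $\Phi_J$. If $-\eta$ met $-E$, then $\eta$ would be transverse to $E$ and $E'$. Hence $-\eta\subseteq E$.
\end{proof}

\begin{proposition}\label{prop:F2}
If \textup{(F2)} holds, then an anchor exists.
\end{proposition}
\begin{proof}
Let $\{s,t\}$ be an edge as in (F2), let $\Sigma$ be the exceptional pair of $\langle s,t\rangle$ and put $S':=S\setminus\{s,t\}$. We first choose a reduced word $x$ in $S'$ which begins with a common neighbour $r$ of $s$ and $t$.

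If some common neighbour $r$ satisfies $m_{rs}\ge4$ or $m_{rt}\ge4$, we put $x:=r$. Otherwise, if there are two common neighbours $r,r'$, we put $x:=rr'$. In the remaining case, take a longest path $r=r_1,\dots,r_k$ in $S'$ with labels $3$ such that $r_1,\dots,r_{k-1}$ lie on no further edges within $S'$. If some $r_i$ with $i\ge2$ is a neighbour of $s$ or $t$, we put $x:=r_1\cdots r_i$. If not, then $r_k$ has a further neighbour in $S'$, since $\{s,t\}$ has no tail. By maximality, either there is such a neighbour $q$ with $m_{r_kq}\ge4$, or there are two such neighbours $q,q'$ with labels $3$. Accordingly, we put
\[ x:=r_1\cdots r_k\,q\,r_k\cdots r_1\qquad\text{or}\qquad x:=r_1\cdots r_k\,qq'\,r_k\cdots r_1. \]
After interchanging $s$ and $t$ if necessary, either $x=r$ and $m_{rs}\ge4$, or at least two letters of the word $x$ are neighbours of $s$.

Every reduced expression of $x$ begins with a common neighbour of $s$ and $t$. So the support of each $\eta\in\Phi(1,x)\subseteq\Phi_{S'}$ contains a common neighbour. Hence $(\eta|\alpha_s)\le-\frac12$ and $(\eta|\alpha_t)\le-\frac12$. In particular, $\eta$ is remote from both roots in $\Sigma$. Write
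\[ x^{-1}e_s=e_s+\sum\nolimits_{q\in S'}k_qe_q,\qquad x^{-1}e_t=e_t+\sum\nolimits_{q\in S'}l_qe_q. \]
By the inequalities just found, each occurrence of $q$ in $x$ contributes at least $1$ to $k_q$ and to $l_q$. If $x=r$, then $k_r=c_{rs}$. So in all cases we have $k_r,l_r\ge1$, $\sum c_{sq}k_q\ge2$ and $\sum c_{sq}l_q\ge\sqrt2$.

The triangle $J:=\{r,s,t\}$ is indefinite. We take $(q_1,q_2,q_3):=(s,t,r)$. With $v_q:=-2(e_q|v)$ we have
\[ y_1=v_s,\qquad y_2=v_t+c_{st}y_1,\qquad y_3=v_r+c_{rs}y_1+c_{rt}y_2. \]
Let $v=x^{-1}e_s$. Then $v_r\ge-k_r$, because $rv$ is a positive root vector. We obtain $y_1\ge0$, $y_2\ge c_{st}+k_r>2$ and $y_3\ge y_1+c_{st}$. Next let $v=x^{-1}e_t$. Then $v_r\ge-l_r$, $v_t\ge-1$ and $y_1\ge c_{st}+\max\{\sqrt2,l_r\}\ge2\sqrt2$. We obtain $y_2\ge\sqrt2\,y_1-1\ge y_1$ and $y_3\ge y_2$.

By \eqref{eq:mono}, $(x\theta_n|\alpha_t)<0$ for all $n$ and $(x\theta_n|\alpha_s)<0$ for $n\ge2$. So for $n\ge2$ the root $x\theta_n$ is remote from both roots in $\Sigma$. This is also true for $x\theta_1=x\alpha_s$. Indeed, its pairings with $\alpha_s$ are non-positive. Its pairings with $\alpha_t$ are at most $-2$, because the support of $x^{-1}\alpha_t$ contains $r$ and $t$ but not $s$.

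Since $y_2>2$ for both vectors $v$, and since $x\in x\theta_2\cap\alpha_s\cap\alpha_t$, we have $-x\theta_2\subseteq\alpha_s\cap\alpha_t$. Let $D$ be given by Lemma \ref{lem:escape} for $\Lambda=\{-\theta_2\}$. For $c\in xD$, a root $\eta\in\Phi(1,c)$ lies in $\Phi(1,x)$, or equals some $x\theta_n$, or satisfies $-\eta\subseteq\alpha_s\cap\alpha_t$. In each case it is remote from both roots in $\Sigma$. So Lemma \ref{lem:crit} applies to $xD$.
\end{proof}

\begin{proposition}\label{prop:F3}
If \textup{(F3)} holds, then an anchor exists for suitable $A$.
\end{proposition}
\begin{proof}
Let $J=\{r,s,t\}$ be the subdiagram in (F3). We choose the notation such that $m_{st}=6$ and $m_{rt}\le3$. We choose $A$ such that $\alpha_s$ is the long root of each multiple bond in $J$. In each case $\gamma$ is the first root listed in $\Sigma$.

Suppose first that $J$ has type $(3,3,6)$ and $p=2$. Let $\Sigma:=\{s\alpha_t,ts\alpha_t\}$ be the exceptional pair of $\langle s,t\rangle$, and let $(q_1,q_2,q_3):=(r,t,s)$. For the two roots $\lambda\in\Sigma$, the sequence $-\langle\lambda,\theta_n^\vee\rangle$ begins with $(2,3,4)$ and $(3,2,5)$. The sequence $-\langle\theta_n,\lambda^\vee\rangle$ begins with $(4,5,16)$ and $(5,4,17)$. By \eqref{eq:mono} all terms are at least $2$.

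In the other cases $m_{rt}=2$. The following table defines $\Sigma$ and $(q_1,q_2,q_3)$, and it lists $y_n=-2(\theta_n|\lambda)$ for $n\le6$.
\[
\begin{array}{c|c|c|l|cccccc}
\text{type}&p&q_1q_2q_3&\lambda\in\Sigma&y_1&y_2&y_3&y_4&y_5&y_6\\ \hline
(2,6,6)&2&rst&s\alpha_t&3&2\sqrt3&7&3&8\sqrt3&17\\
&&&ts\alpha_t&3&3\sqrt3&8&6&11\sqrt3&25\\ \hline
(2,4,6)&2&tsr&srs\alpha_t&4&3\sqrt3&3\sqrt6&5&8\sqrt3&5\sqrt6\\
&&&srts\alpha_t&5&3\sqrt3&4\sqrt6&4&9\sqrt3&5\sqrt6\\
&&&rsrts\alpha_t&5&5\sqrt3&4\sqrt6&10&13\sqrt3&9\sqrt6\\ \hline
(2,6,6)&3&str&rs\alpha_t&2\sqrt3&7&3&8\sqrt3&17&21\\
&&&rt\alpha_s&4&3\sqrt3&3\sqrt3&14&11\sqrt3&11\sqrt3\\
&&&ts\alpha_r&2\sqrt3&3&7&8\sqrt3&21&17
\end{array}
\]
Let $u_1,u_2,\dots$ be the terms $y_n$ with $q_n=s$. By \eqref{eq:rec} we have $u_{k+1}=(c_{rs}^2+c_{st}^2-2)u_k-u_{k-1}$. The coefficient is at least $3$ and $0<u_1\le u_2$, so the $u_k$ increase. For $q_n\ne s$, \eqref{eq:rec} gives $y_{n+6}-y_n=c_{sq_n}(u_{k+1}-u_k)$ for some $k$. Hence $y_n\ge2$ for all $n$.

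In these three cases $A|_J$ is symmetrizable, and the squared lengths of two roots of $\Phi_J$ differ by a factor of at most $3$. So any two roots $\eta\ne\pm\lambda$ of $\Phi_J$ are transverse or remote from each other. In particular all $\theta_n$ are remote from the roots in $\Sigma$. Moreover, by \eqref{eq:nested}, root groups of nested roots in $\Phi_J$ commute.

In the first case of the table, $\Sigma$ is again the exceptional pair of $\langle s,t\rangle$. In the last two cases we have to check that $\Sigma$ supports a character at $1$. For this we determine the residues $R\subseteq W_J$ of rank $2$ in which some $\lambda\in\Sigma$ is a non-simple root. Write $\lambda=w\alpha_q$ as in the table. The chamber $\proj_Rw$ lies on the wall of $\lambda$, whereas $\proj_R1$ does not. So $R$ is the intersection point of the wall of $\lambda$ with the wall of some $\eta\in\Phi(1,w)$. Along the word $w$, the numbers $2(\eta|\lambda)$ for the six roots are
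\begin{gather*}
(\sqrt3,\sqrt6,\sqrt3),\qquad(2\sqrt3,\sqrt6,1,\sqrt3),\qquad(\sqrt6,2\sqrt3,\sqrt6,1,\sqrt3),\\
(3,\sqrt3),\qquad(\sqrt3,\sqrt3),\qquad(3,\sqrt3).
\end{gather*}
In type $(2,4,6)$, the entries below $2$ belong to the residues $sr\langle s,t\rangle$ and $rsr\langle s,t\rangle$. In type $(2,6,6)$ they belong to $r\langle s,t\rangle$ and $t\langle r,s\rangle$. In both cases the exceptional pairs of these two residues have exactly one root in common, and their union is $\Sigma$. So there is a character at $1$ which is non-zero precisely on the root groups of $\Sigma$. The set $\Phi(1,r_\gamma)\setminus\{\gamma\}$ is contained in $\Phi(1,w)\cup-r_\gamma\Phi(1,w)$, where $\gamma=w\alpha_t$. The first and the fourth tuple show that each of its roots is next to $\gamma$ or remote from $\gamma$.

Finally, in all four cases let $\Lambda$ consist of the simple roots of the residues whose exceptional pairs make up $\Sigma$. Each root in $\Lambda$ is positive and transverse to a root in $\Sigma$. So it is not one of the $\theta_n$, and it contains the whole gallery. By Remark \ref{rem:remote}, the root $D$ from Lemma \ref{lem:escape} satisfies the hypothesis of Lemma \ref{lem:crit}.
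\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A flexible irreducible system of rank at least $3$ is neither spherical nor affine. If (F1) holds, we apply Proposition \ref{prop:F1}. Otherwise $(W,S)$ is $2$-spherical, and we apply Proposition \ref{prop:F2} or \ref{prop:F3}. In each case the assertion follows from Theorem \ref{thm:anchor}.
\end{proof}

\section{Types of bounded nilpotency class}\label{sec:bounded}

\begin{convention}
In this section $(W,S)$, $K$ and $\mathcal D=(G,(U'_\alpha)_{\alpha\in\Phi})$ are as in Theorem \ref{thmB}. In particular, $(W,S)$ is $2$-spherical. We let $A$ be the generalized Cartan matrix belonging to $\mathcal D$.
\end{convention}

Allcock's \emph{pre-Steinberg group} of $A$ over $K$ is defined like the Steinberg group, except that the relations \eqref{eq:comm} are imposed only for transverse pairs. It is the direct limit of the Steinberg groups of the subdiagrams of rank at most $2$ \cite[Corollary 1.3]{Al16}. So it maps to $\GG$ and to $G$, and both maps are bijective on each root group. Let $\tilde U_\alpha\le\GG\times G$ be the image of the root group of $\alpha$, and put $\tilde U(c,d):=\langle\tilde U_\alpha\mid\alpha\in\Phi(c,d)\rangle$.

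We call $(c,d)$ \emph{regular} if the projection $\tilde U(c,d)\to U(c,d)$ is injective. Equivalently, the relations \eqref{eq:comm} hold in $G$ for all pairs of roots in $\Phi(c,d)$. If $(c,d)$ is regular and $\Phi(c',d')\subseteq\Phi(c,d)$, then $(c',d')$ is regular.

\begin{proposition}\label{prop:regular}
Every pair $(c,d)$ is regular.
\end{proposition}
\begin{proof}
For irreducible affine types of rank at least $3$, the pre-Steinberg group coincides with the Steinberg group \cite[Theorem 1.1]{Al16}. So for $K=\FF_2$ we can assume that there is no subdiagram of type $\tilde C_2$ or $\tilde G_2$ at all. Then there is no label $6$, since a connected subdiagram of rank $3$ containing such an edge would yield (F2) or (F3). For every $K$ we conclude the following for each small edge $\{s,t\}$:
\begin{itemize}
\item $m_{st}=2|K|$;
\item if $m_{qt}=2$, then $\{q,s\}$ is not a small edge, and likewise with $s,t$ interchanged;
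\item if $s$ and $t$ have a common neighbour, then $\{s,t\}$ has a tail.
\end{itemize}

We show that $(c,d)$ is regular for all $c\in R$, where $R$ is a residue of rank $1$ or $2$. We use induction on the distance from $R$ to $d$. For a given distance we treat first the panels, then the residues of rank $2$ whose type is not small, and finally the others. After translating, we have $R=W_J$ and $d\in{}^JW$, so the distance is $\ell(d)$. It suffices to treat $c=r_J$. The case $d=1$ is clear, so let $d\neq1$.

Suppose $J=\{s\}$, and let $t$ be a first letter of $d$, i.e.\ $\ell(td)<\ell(d)$. Then $\langle s,t\rangle$ contains $R$ and is closer to $d$, and we are done.

Suppose $J=\{s,t\}$. It suffices to show that $\tilde U(r_J,1)$ normalizes $\tilde U(1,d)$, since the projection to $\GG$ is injective on the product of these two groups. As $(s,d)$ and $(t,d)$ are regular, \eqref{eq:normal} shows that $\tilde U_{-\alpha_s}$ and $\tilde U_{-\alpha_t}$ normalize $\tilde U(1,d)$. If $J$ is not small, then these two groups generate $\tilde U(r_J,1)$ (cf.\ \cite{Ab96} or \cite[Section 4]{Bi22}).

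Now let $J$ be small. By Chevalley's relations for $B_2(2)$ and $G_2(3)$, the abelianization of $\tilde U(r_J,1)$ is generated by the two groups above together with either of $\tilde U_{-t\alpha_s}$ and $\tilde U_{-s\alpha_t}$. As $\tilde U(r_J,1)$ is nilpotent, it is itself generated by any such triple. So it suffices to show that $(ts,d)$ or $(st,d)$ is regular. We distinguish three cases.
\begin{enumerate}[label=(\roman*)]
\item Some first letter $q$ of $d$ commutes with $s$ or $t$, say with $t$. The residue $t\langle q,s\rangle$ is not of small type. It contains $ts$ and $qt$, and the distance from $qt$ to $d$ is at most $\ell(d)$. Hence $(ts,d)$ is regular.
\end{enumerate}
If (i) fails, then $J$ has a tail $r_1,\dots,r_n$, and the common neighbour $r_1$ is the only first letter of $d$. Write $d=r_1\cdots r_kd'$ with $\ell(d)=k+\ell(d')$ and $k$ maximal.
\begin{enumerate}[label=(\roman*), start=2]
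\item $d'\ne1$. Let $q$ be a first letter of $d'$. If $q=r_i$ with $i<k$, then $r_{i+1}$ is a first letter of $d$. If $q\neq r_k$ commutes with $r_1,\dots,r_k$, then $q$ is a first letter of $d$. Both are impossible, and $q\notin\{r_k,r_{k+1}\}$. So $q\in J$, say $q=t$, and $d$ has a reduced expression beginning with $r_1t$. The residue $t\langle r_1,s\rangle$ has type $A_2$ and contains $ts$ and $tr_1$. Since $m_{r_1t}=3$, the chamber $tr_1$ has distance $2$ from $r_1t$, and hence distance at most $\ell(d)$ from $d$. So $(ts,d)$ is regular.
\item $d'=1$. Let $\alpha$ and $\beta$ be the first and the last root crossed by the minimal gallery of type $(s,t,r_1,\dots,r_k)$ from $ts$ to $d$. The pairs $(t,d)$ and $(ts,dr_k)$ are regular, so only the relation for $\alpha,\beta$ remains. We can assume that these roots are nested. The second root of the gallery is transverse to $\alpha$. The other intermediate roots are transverse to $\beta$, because $\{r_1,\dots,r_k\}$ is spherical. Hence $(\alpha,\beta)=\emptyset$, and the two root groups commute in $\GG$ and in $G$.\qedhere
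\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{prop:regular}, the group $U_w$ of $\mathcal D$ is a homomorphic image of the subgroup $U(1,w)$ of $\GG$. The nilpotency class of the latter is bounded independently of $w$ by \cite[Theorem 1.2]{Ca07}.
\end{proof}

\end{document}
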